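# Low-weight codewords of decreasing monomial codes: a short proof via pairs of flats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drăgoi and Rowshan characterized and counted the Type I codewords of weight below twice the minimum distance in a decreasing monomial code, such as a polar code. We give a short proof of their theorem that uses only Gaussian elimination. A Type I word is the sum of the indicators of two affine subspaces, and a covering argument shows that the word determines them. This replaces all the collision and disjointness analysis. One count of echelon forms then gives all three subcase formulas. We also derive the Type II formula from scratch.

## 1. Background and contribution

We write functions $\mathbb F_2^m\to\mathbb F_2$ as squarefree polynomials in $x_0,\dots,x_{m-1}$, and identify the monomial $x_F=\prod_{i\in F}x_i$ with the set $F$. Write $E\preceq F$ if there is an injection $\varphi:E\to F$ with $\varphi(e)\ge e$ for all $e$. This is the partial order of [1].

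Fix a nonempty set $I$ of monomials that is closed downwards under $\preceq$. Its span $C$ is a *decreasing monomial code*. Let $r$ be the largest degree in $I$, and put
$$w_\mu=2^{m-r+1}-2^{m-r+1-\mu}.$$

A *form* is a polynomial of degree at most 1. Let $y_1,y_2,\dots$ be forms such that $1,y_1,y_2,\dots$ are linearly independent. The following words have weight $w_\mu$.

- **Type I** ($3\le\mu\le\min(r,m-r)$): $\;y_1\cdots y_{r-\mu}\,(y_{r-\mu+1}\cdots y_r+y_{r+1}\cdots y_{r+\mu})$.
- **Type II** ($r,\mu\ge2$ and $r+2\mu-2\le m$): $\;y_1\cdots y_{r-2}\,(y_{r-1}y_r+\dots+y_{r+2\mu-3}y_{r+2\mu-2})$.

### Previous results

Kasami and Tokura [4] proved that a nonzero function of degree at most $r$ and weight below $2^{m-r+1}$ is of Type I, of Type II, or the indicator of an affine subspace of codimension $r$. They counted these words in Reed–Muller codes.

For decreasing monomial codes, the words of minimum weight were counted in [1], those of weight $w_2$ in [3], and those of Type II in [8]. I know of two treatments of Type I.

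- **Ye, Li, Zhang, Wang, Yan and Ma [9]** first counted both types. (Their names for the types are interchanged.) They prove that every Boolean polynomial has a unique factored "restricted form". They then show that distinct restricted Type I expressions give distinct polynomials, up to order, and count these expressions. Their Type II count takes three further appendices.
- **Drăgoi and Rowshan [2]** describe the Type I codewords by orbits of the lower triangular affine group LTA (their Theorem 5). They prove that the resulting classes are disjoint (Proposition 6) and give their sizes (Theorem 7). The proof uses two restricted group actions, analyses of collisions in sums and products of orbits, and six pairwise comparisons of subcases.

The later papers [6, 7] also work with orbits.

### What is new

The formulas are not new. The contribution is a simpler proof of the three results of [2] just named, stated together as Theorem 1 below. It invokes no result of the papers above, not even the Kasami–Tokura classification. There are three simplifications.

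1. **One covering argument rules out all double counting** (Lemma 1). It compares no coefficients. It replaces the collision and disjointness proofs of [2] and both uniqueness steps of [9].
2. **One count handles every subcase** (Lemma 3). The common factor need not be extracted or normalized first. It appears during the count as the set of redundant equations.
3. **Type II words have an explicit unique normal form**, read off from partial derivatives (Lemma 4). This proves the remaining row of the table in [2], which is quoted there from [8].

I retain several ideas. Viewing minimum-weight words as affine subspaces is classical [5, Ch. 13], and their triangular parametrization is in [1]. Sorting words by leading variables, choosing forms one at a time, and allowing the leading monomials to cancel all occur in [9] and [2]. Lemma 4 is Dickson's reduction [5, Ch. 15] carried out in a fixed order. My account of the Type I argument of [9] follows the authors' outline in their Section II-E.

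## 2. The theorem

Write $F-i+j$ for $(F\setminus\{i\})\cup\{j\}$, and $\langle\cdot\rangle$ for linear span. The bracket $[\,\cdot\,]$ is 1 if the enclosed statement holds and 0 otherwise. For $i\in F$ and $S\subseteq F$, put
$$J_F(i)=\{j<i: j\notin F\},\qquad K_F(i)=\{j\in J_F(i): F-i+j\in I\},$$
$$\lambda_F(S)=\sum_{i\in S}|J_F(i)|,\qquad R_F(i)=x_i+\langle 1,\ x_j: j\in J_F(i)\rangle .$$
If $F\in I$, then $K_F(i)=J_F(i)$.

Let $O_F(S)$ be the set of products $\prod_{i\in S}y_i$ with $y_i\in R_F(i)$. This is the orbit $\mathrm{LTA}(m,2)_{x_F}\cdot x_S$ of [2].

Fix $\mu$ with $3\le\mu\le\min(r,m-r)$. A *triple* $(F,G,H)$ consists of sets with $|F|=|G|=r$, $H\subseteq F\cap G$ and $|H|=r-\mu$. It is *admissible* if
$$\text{(A)}\quad F,G\in I\qquad\text{or}\qquad\text{(B)}\quad F=G\notin I .$$
Write $(F\cap G)\setminus H=\{i_1<\dots<i_\ell\}$. Let $T(F,G,H)$ be the set of codewords of weight $w_\mu$ in
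$$O(F,G,H)=O_H(H)\cdot\bigl(O_F(F\setminus H)+O_G(G\setminus H)\bigr).$$

**Theorem 1.**

**(i)** The set of Type I codewords of weight $w_\mu$ is the disjoint union of the sets $T(F,G,H)$ over admissible triples, where $(F,G,H)$ and $(G,F,H)$ are identified.

**(ii)** In case (A),
$$|T(F,G,H)|=2^{\,r+\mu-[F=G]+\lambda_H(H)+\lambda_F(F\setminus H)+\lambda_G(G\setminus H)}\prod_{n=1}^{\ell}\Bigl(1-2^{\,n-1-|J_{F\cup G}(i_n)|}\Bigr).$$
In case (B),
$$|T(F,F,H)|=2^{\,r+\mu-1+\lambda_H(H)+\lambda_F(F\setminus H)}\prod_{n=1}^{\mu}\Bigl(2^{|K_F(i_n)|}-2^{\,n-1}\Bigr).$$

**(iii)** Suppose the triple is admissible and $T(F,G,H)\neq\emptyset$. Then $H\in I$, and there are indices $s_1<\dots<s_\ell$ outside $F\cup G$ with $s_n<i_n$ for all $n$. In case (B), every $K_F(i_n)$ is nonempty, and every word of the class can be written as $\prod_{i\in F}y_i+\prod_{i\in F}y_i'$ with $y_i,y_i'\in R_F(i)$. In any such expression, $x_j$ has the same coefficient in $y_i$ and $y_i'$ whenever $j\in J_F(i)\setminus K_F(i)$.

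Subcases A.1, A.2 and B.1 of [2] are, respectively, (A) with $\ell=0$, (A) with $\ell>0$, and (B). The monomial $x_{s_1}\cdots x_{s_\ell}$ is their $h_s^*$, and $K_F(i)$ is their $J_f^{\mathcal I}(i)$.

Three misprints in [2] matter when comparing statements. Its table of formulas interchanges the labels "Type I" and "Type II". The range in its definition of $J_f^{\mathcal I}(i)$ should be $j<i$, as in its examples. The factor $1/2$ in case (B) appears correctly in its table but is missing from its Proposition 5.

## 3. Proof of Theorem 1

### 3.1 Echelon form

A *flat* is a nonempty affine subspace of $\mathbb F_2^m$. The forms vanishing on a flat $A$ make up a space $U_A$ of dimension $\operatorname{codim}A$. The spaces that arise in this way are exactly those not containing $1$. The indicator of $A$ is $\mathbf 1_A=\prod(1+u)$, where $u$ runs over any basis of $U_A$.

The *pivot* of a nonconstant form is the largest index of a variable in it. The *pivot set* of $U_A$, or of $A$, is the set of pivots of the nonzero members of $U_A$. By reduced row echelon form, a space with pivot set $F$ has exactly one basis $(a_i)_{i\in F}$ with $a_i\in R_F(i)$, and every such tuple occurs. We call the $a_i$ the *rows* of $A$. In particular, there are $2^{|F|+\lambda_F(F)}$ flats with pivot set $F$.

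Expanding products gives two facts.

**(P1)** If $y_i$ has pivot $i$ for each $i\in F$, then every monomial of $\prod_{i\in F}y_i$ is $\preceq F$. Indeed, send each variable of the monomial to a factor it came from. So the product lies in $C$ if $F\in I$.

**(P2)** Regard $\mathbf 1_A=\prod_{i\in F}(1+a_i)$ as a polynomial in the variables $x_i$, $i\in F$, with coefficients depending on the other variables. Each such $x_i$ occurs only in its own factor. Hence $x_F$ has coefficient $1$, and $x_{F\setminus\{i\}}$ has coefficient $1+a_i+x_i$.

### 3.2 A Type I word determines its two flats

A *$\mu$-pair* is an ordered pair $(A,B)$ of flats of codimension $r$ whose intersection is a flat of codimension $r+\mu$. Equivalently, $A$ and $B$ meet and $W=U_A\cap U_B$ has dimension $r-\mu$. The *label* of the pair is the triple $(F,G,H)$ of pivot sets of $U_A$, $U_B$ and $W$.

The Type I words of weight $w_\mu$ are exactly the sums $\mathbf 1_A+\mathbf 1_B$ over $\mu$-pairs. In one direction, multiply out the bracket in the definition. In the other, extend a basis of $W$ to bases of $U_A$ and $U_B$.

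**Lemma 1.** If $(A,B)$ and $(A',B')$ are $\mu$-pairs with $\mathbf 1_A+\mathbf 1_B=\mathbf 1_{A'}+\mathbf 1_{B'}$, then $\{A,B\}=\{A',B'\}$.

*Proof.* It suffices to show that $A'\in\{A,B\}$. Suppose not. Then each of $A\cap A'$ and $B\cap A'$ is empty or a proper subflat of $A'$. Together they cover $A'\setminus B'$, which is at least $7/8$ of $A'$.

Two proper subflats cover at most $3/4$ of a flat unless they are disjoint hyperplanes of it. So these two are translates of one linear space $D$ of dimension $m-r-1$. Then $A$ and $B$ are both invariant under translation by $D$. Hence the nonempty set $A\cap B$ has codimension at most $r+1$, a contradiction. ∎

### 3.3 Which pairs give codewords

**Lemma 2.** Let $A,B$ be intersecting flats of codimension $r$, with rows $(a_i)_{i\in F}$ and $(b_i)_{i\in G}$. Let $P=\mathbf 1_A+\mathbf 1_B$.

1. If $F\ne G$, then $P\in C$ if and only if $F,G\in I$.
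2. If $F=G$, then $P\in C$ if and only if, for every $i\in F$,
$$a_i+b_i\in L_i:=\langle 1,\ x_j: j\in K_F(i)\rangle .$$
This condition is automatic when $F\in I$.

*Proof.* (1) Sufficiency is (P1). For necessity, assume by symmetry that $F\not\preceq G$. Then $x_F$ occurs in $\mathbf 1_A$ but not in $\mathbf 1_B$, so $F\in I$. Hence $\mathbf 1_B=P+\mathbf 1_A\in C$, and so $G\in I$.

(2) For $j\in J_F(i)$, (P2) shows that the coefficient of $x_{F-i+j}$ in $P$ equals the coefficient of $x_j$ in $a_i+b_i$. This gives necessity. For sufficiency, use the telescoping identity
$$P=\sum_{i\in F}(a_i+b_i)\prod_{k\in F,\ k<i}(1+a_k)\prod_{k\in F,\ k>i}(1+b_k).$$
A nonzero $a_i+b_i$ vanishes on $A\cap B$, so it is nonconstant and has a pivot $j\in K_F(i)$. The corresponding term is a product of forms with pivots $F-i+j\in I$. It lies in $C$ by (P1). ∎

### 3.4 Counting the pairs

**Lemma 3.** Let $(F,G,H)$ be admissible, and put $t_i=|\{k\in F\setminus H:k<i\}|$. The number of $\mu$-pairs with this label and with $\mathbf 1_A+\mathbf 1_B\in C$ is
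$$2^{\,r+\lambda_F(F)}\ \prod_{i\in H}2^{t_i}\prod_{i\in G\setminus H}\Bigl(2^{1+|K_G(i)|}-[i\in F]\,2^{1+t_i}\Bigr).\tag{1}$$

*Proof.* Choose $A$ in one of $2^{r+\lambda_F(F)}$ ways. Then choose the rows $b_i$ of $B$ in increasing order of $i\in G$. By Lemma 2, the *candidates* for $b_i$ form the set $R_G(i)$ in case (A), and the set $a_i+L_i$ in case (B). In both cases there are $2^{1+|K_G(i)|}$ candidates.

Let $U_i=\langle a_k:k\in F,\,k<i\rangle$ and $V_i=\langle b_k:k\in G,\,k<i\rangle$. Call $b_i\in R_G(i)$

- *redundant* if $b_i\in U_A+V_i$;
- *inconsistent* if $1+b_i\in U_A+V_i$.

The forms in $U_B$ with pivot $i$ are those in $b_i+V_i$. So $i$ is a pivot of $U_A\cap U_B$ exactly when $b_i$ is redundant. Also, $A$ meets $B$ exactly when $1\notin U_A+U_B$, that is, when no row is inconsistent. We must therefore avoid inconsistent rows, and choose a redundant row precisely when $i\in H$.

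Suppose the rows before $i$ were chosen in this way. Then $1\notin U_A+V_i$. So the redundant and the inconsistent choices for $b_i$ are disjoint sets, exchanged by adding 1.

Every form with pivot $i$ is congruent modulo $V_i$ to exactly one member of $R_G(i)$. Thus the redundant choices correspond to the classes modulo $V_i$ of the forms in $U_A$ with pivot $i$. If $i\notin F$, there are none. If $i\in F$, these forms make up $a_i+U_i$, and the number of classes is
$$|U_i|\,/\,|U_i\cap V_i|=2^{t_i},$$
because $U_i\cap V_i$ has pivot set $\{k\in H:k<i\}$.

It remains to check that all redundant and inconsistent choices are candidates. This is clear in case (A). In case (B) we have $L_k\subseteq L_i$ for $k<i$ in $F$, because $F-i+j\preceq F-k+j$. For any set $S$ of earlier indices in $F$, the form $a_i+\sum_{k\in S}a_k$ therefore reduces modulo $V_i$ to
$$a_i+\sum_{k\in S}(a_k+b_k)\in a_i+L_i .$$
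So the redundant choices are candidates. Since $1\in L_i$, so are the inconsistent ones.

The number of choices at step $i$ is thus the factor shown in (1), whatever the earlier choices were. ∎

### 3.5 Conclusion

**Proof of (i).** We show that a function of weight $w_\mu$ lies in $O(F,G,H)$ if and only if it equals $\mathbf 1_A+\mathbf 1_B$ for a $\mu$-pair with label $(F,G,H)$.

Given such a pair, let $(c_i)_{i\in H}$ be the echelon basis of $W$. The $c_i$ and the $a_i$ with $i\in F\setminus H$ have $r$ distinct pivots, so they form a basis of $U_A$. The same holds for $B$. Hence
$$\mathbf 1_A+\mathbf 1_B=\prod_{i\in H}(1+c_i)\Bigl(\prod_{i\in F\setminus H}(1+a_i)+\prod_{i\in G\setminus H}(1+b_i)\Bigr)\in O(F,G,H).$$

Conversely, multiplying out a member of $O(F,G,H)$ gives $\mathbf 1_A+\mathbf 1_B$ for flats with pivot sets $F$ and $G$. Its weight is $2^{m-r+1}-2|A\cap B|$. If this equals $w_\mu$, then $(A,B)$ is a $\mu$-pair. The common factors show that the pivot set of $W$ contains $H$, and it equals $H$ because $\dim W=|H|$.

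The label of a codeword is admissible by Lemma 2. It is unique up to exchanging $F$ and $G$ by Lemma 1. This proves (i).

**Proof of (ii).** By Lemma 1, $|T(F,G,H)|$ is (1) divided by $2^{[F=G]}$. For $i\in H$ we have $|J_F(i)|+t_i=|J_H(i)|$. Therefore
$$|T(F,G,H)|=2^{\,r+\mu-[F=G]+\lambda_H(H)+\lambda_F(F\setminus H)}\prod_{i\in G\setminus H}\Bigl(2^{|K_G(i)|}-[i\in F]\,2^{t_i}\Bigr).\tag{2}$$
In case (B) we have $t_{i_n}=n-1$, so this is the stated formula. In case (A) we have $K_G=J_G$. Take $2^{|J_G(i)|}$ out of each factor and use
$$|J_G(i_n)|-t_{i_n}=|J_{F\cup G}(i_n)|-(n-1).\tag{3}$$
This identity holds for every triple, because the elements of $F\setminus G$ below $i_n$ are counted by both terms on the left and cancel.

**Proof of (iii).** If the class is nonempty, every step in Lemma 3 has at least one choice. So $|K_G(i_n)|>t_{i_n}$, and in particular $K_G(i_n)\neq\emptyset$. Since $K_G(i_n)\subseteq J_G(i_n)$, (3) gives $|J_{F\cup G}(i_n)|\ge n$. We may therefore take $s_n$ to be the $n$th smallest index outside $F\cup G$.

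The set $H$ is contained in a member of $I$: in $F$ in case (A), and in $F-i_1+j$ for any $j\in K_F(i_1)$ in case (B). Hence $H\in I$.

In case (B), the required expression is $\prod(1+a_i)+\prod(1+b_i)$. In any such expression the two flats meet, since $w_\mu<2^{m-r+1}$. The condition on coefficients is then Lemma 2(2). ∎

## 4. Type II words

This section is not needed for Theorem 1. It completes the count of all weights below twice the minimum distance.

Let $r,\mu\ge2$. A *pattern* consists of a set $H$ of size $r-2$ and pairs $E_k=\{p_k<q_k\}$ for $1\le k\le\mu$. We require that all these sets are disjoint, that $q_1>\dots>q_\mu$, and that $F_k:=H\cup E_k\in I$ for every $k$.

For $k<l$, let $\alpha_{kl}$ be the number of elements of $E_l$ greater than $p_k$. It is 0, 1 or 2 according as the two pairs are separated, crossing or nested. This is the degree of collision of [3].

**Theorem 2** ([8, 9]). The number of Type II codewords of weight $w_\mu$ is
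$$\sum_{\text{patterns}}2^{\,r-2+2\mu+\lambda_H(H)+\sum_k\lambda_{F_k}(E_k)-\sum_{k<l}\alpha_{kl}} .$$

The *bias* of a function $Q$ is the average of $(-1)^Q$. Define $\partial_iQ$ by $Q=x_i\,\partial_iQ+Q_0$, where $\partial_iQ$ and $Q_0$ do not involve $x_i$.

**Lemma 4.** A polynomial $Q$ of degree at most 2 and positive bias has exactly one expression $Q=\sum_{k=1}^nu_kv_k$ such that

- $u_k,v_k$ are forms with pivots $p_k<q_k$, and $q_1>\dots>q_n$;
- $x_{p_k}$ does not occur in $v_k$, nor in $u_l$ or $v_l$ for $l>k$.

These forms involve only variables occurring in $Q$, and the bias of $Q$ is $2^{-n}$.

*Proof.* In such an expression with $n\ge1$, the variable $x_{q_1}$ occurs only in $v_1$, and $x_{p_1}$ occurs only in $u_1$. So $q_1$ is the largest index occurring in $Q$, and
$$u_1=\partial_{q_1}Q,\qquad p_1=\text{the pivot of }u_1,\qquad v_1=\partial_{p_1}Q .$$
Uniqueness follows by induction.

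For existence, a constant $Q$ must be 0, and we take $n=0$. Otherwise define $q_1,u_1,p_1,v_1$ by the rules above. The form $u_1$ is nonzero, and $u_1=1$ would give bias 0, so $p_1$ exists. Since $x_{p_1}x_{q_1}$ occurs in $Q$, the pivot of $v_1$ is $q_1$.

We have $\partial_{q_1}(u_1v_1)=u_1$ and $\partial_{p_1}(u_1v_1)=v_1$. So $Q'=Q+u_1v_1$ involves neither $x_{p_1}$ nor $x_{q_1}$. When all other variables are fixed, $(u_1,v_1)$ runs through $\mathbb F_2^2$. Hence the bias of $Q$ is half that of $Q'$. Apply induction to $Q'$. ∎

*Proof of Theorem 2.* Let $P$ be of Type II, and let $Z$ be the flat $y_1=\dots=y_{r-2}=1$. On $Z$, the function $P$ is quadratic with bias $2^{-\mu}$, so its support has density strictly between $1/4$ and $1/2$. A quadratic supported in a hyperplane is the indicator of that hyperplane times a form, and has density $0$, $1/4$ or $1/2$. Hence $Z$ is the affine hull of the support of $P$, and $P$ determines $Z$.

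Let $H$ be the pivot set of $Z$. The variables outside $H$ are coordinates on $Z$. By Lemma 4, there is a unique expression
$$P=\mathbf 1_Z\sum_{k=1}^\mu u_kv_k$$
in which the forms are as in that lemma and involve only variables outside $H$. Conversely, every such expression is of Type II, because all its pivots are distinct.

Put $E_k=\{p_k,q_k\}$ and $F_k=H\cup E_k$. If every $F_k$ lies in $I$, then $P\in C$ by (P1). Conversely, suppose $P\in C$. By (P2), the coefficient of $x_H$ in $P$ is $\sum u_kv_k$, which contains the monomial $x_{E_1}$. So $F_1\in I$, and $\mathbf 1_Zu_1v_1\in C$ by (P1). Subtracting this term and repeating shows that every $F_k$ lies in $I$.

Now fix a pattern. There are $2^{r-2+\lambda_H(H)}$ choices for $Z$. The forms $u_l\in R_{F_l}(p_l)$ and $v_l\in R_{F_l}(q_l)$ together have $2+\lambda_{F_l}(E_l)$ free coefficients. For each $k<l$, excluding $x_{p_k}$ removes exactly $\alpha_{kl}$ of them. ∎

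No word has both types. The support of a Type I word contains more than half of $A$ and more than half of $B$, so its affine hull contains both flats. That hull has codimension at most $\dim W=r-\mu<r-2$, whereas the hull of a Type II word has codimension $r-2$.

Finally, by (P1) and (P2), the code contains exactly $\sum_{F\in I,\,|F|=r}2^{r+\lambda_F(F)}$ indicators of flats of codimension $r$. By the Kasami–Tokura classification stated in Section 1, these words and those counted in Theorems 1 and 2 are all the nonzero codewords of weight below $2^{m-r+1}$. This is the only use of that classification.

## 5. A numerical check

Take $m=6$ and $r=\mu=3$, so that $H=\emptyset$. Let the cubic monomials of $I$ be those that are $\preceq x_1x_3x_5$ or $\preceq x_2x_3x_4$.

In units of $2^{14}$, formula (2) gives contributions $10$, $30$, $6$ and $1$ from case (A) with $|F\cap G|=0,1,2,3$ respectively. In case (B) only $F=\{2,3,5\}$ contributes. It gives
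$$2^{12}(4-1)(4-2)(8-4)=6\cdot2^{14}.$$
The total is $53\cdot2^{14}=868352$ words of weight 14. This is the value reported in [2, Section V-B], where the second generator is misprinted as $x_2x_3x_5$.
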